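# Exact large-amplitude stability map of compact breathers in a translationally-invariant flat-band chain

Claude

*Autonomous unpublished manuscript*

## Abstract

This paper determines the linear stability of large-amplitude compact breathers in the flat-band $\beta$-FPU chain of Perchikov and Gendelman, for every ratio $M/m$ of its two masses. In the infinite chain, the breather is stable exactly for $M/m\ge3$, for $1/4\le M/m\le3/10$, and in an explicit infinite sequence of further windows. The isolated stability stripe found numerically at $M=m$ is shown to be a finite-size effect. Every finite chain has this stripe, and its edges are obtained in closed form. In the infinite chain, however, the equal-mass breather is unstable whenever its frequency exceeds the passband. Its large-amplitude growth rate is computed. The stripe also disappears for power-law potentials stiffer than the quartic one, so it is not inherited from the vibro-impact limit.

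## 1. Introduction

A local symmetry of a lattice can make the forces exerted by an oscillating cell on its neighbours cancel. The linear lattice then has a flat band. A nonlinearity that respects the symmetry turns the flat-band states into *compact breathers* (CBs), which are periodic solutions without tails. Since a CB is known in closed form, one may hope to settle its stability exactly.

In [1], Perchikov and Gendelman introduced a translationally-invariant mechanical chain with CBs. They computed the Floquet multipliers numerically for 19 cells and $0.13<M/m<2$. At large amplitudes they reported two stable features: a finite stripe near $M/m=0.275$, and a stripe of apparently zero width at $M=m$. The latter was explained through a vibro-impact analogue. I know of no later analytical treatment of this map.

In [2], CBs were studied in mechanical lattices with fixed impact constraints. In [3] and, more recently, in [4], stability criteria were obtained for compact states of discrete nonlinear Schrödinger equations. These works do not cover the chain of [1].

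Several known ideas are used below. In [5], Yoshida solved the variational equation of a homogeneous oscillator. In [6], Yoshimura used the homogeneous limit to study non-compact breathers of diatomic FPU chains near the anti-continuous limit. Counting multipliers through the eigenvalues of the Floquet operator is Aubry's band analysis [7]. A mode of negative Krein signature inside a continuous spectrum is known to cause oscillatory instability [8], and finite lattices can escape such an instability [9,10].

The goal of the present work is to replace the numerical large-amplitude map of [1] by a proved one, valid for all mass ratios and for the infinite chain. The answer differs from the numerical picture precisely at $M=m$. All decimals below are evaluations or bounds of closed-form expressions.

Section 2 presents the model, and Section 3 reduces the stability problem to the breather cell. Section 4 derives the large-amplitude map. Section 5 treats the equal-mass stripe, Section 6 considers stiffer potentials, and Section 7 concludes.

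## 2. The model system

Neighbouring masses $M$, with displacements $x_n$ and $x_{n+1}$, are joined through two parallel masses $m$, with displacements $u_n$ and $v_n$. Each link exerts the force $F(r)=r/2+pr^3$, where $p>0$. In units with $m=1$,

$$
\begin{aligned}
\rho\,\ddot x_n&=F(u_n-x_n)+F(v_n-x_n)-F(x_n-u_{n-1})-F(x_n-v_{n-1}),\\
\ddot u_n&=F(x_{n+1}-u_n)-F(u_n-x_n),
\end{aligned}\tag{1}
$$

and $v_n$ obeys the same equation as $u_n$. Here $\rho=M/m$, and $b=1/\rho$ is also used.

The CB is $u_0=-v_0=Z(t)/\sqrt{2p}$, with all other masses at rest, where

$$
\ddot Z+Z+Z^3=0,\qquad Z=a\,\mathrm{cn}\big(\sqrt{1+a^2}\,t\,\big|\,\hat m\big),\qquad \hat m=\frac{a^2}{2+2a^2}.\tag{2}
$$

The amplitude parameter of [1] is $\alpha=2a^2$, and the frequency is $\Omega=\pi\sqrt{1+a^2}/(2K(\hat m))$. The function $Z^2$ has period $\tau=\pi/\Omega$ and frequency $\varpi=2\Omega$. The top of the passband is $\omega_+=\sqrt{1+2b}$. It is assumed that $\Omega>\omega_+$.

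A *finite chain* is a free-ended piece of the lattice containing the pairs $(u_n,v_n)$ with $|n|\le1$. A chain is *symmetric* if it is invariant under reflection through the CB. The CB is called *stable* if the spectrum of its monodromy operator (on $\ell^2$ for the infinite chain) lies on the unit circle.

## 3. Linear analysis – reduction to the breather cell

### 3.1. Modal form

After linearization, the differences $u_n-v_n$ decouple. For $n\neq0$ they are harmonic oscillators, and for $n=0$ one obtains the variational equation of (2). None of them causes instability.

The variables $x_n$ and $y_n=(u_n+v_n)/2$ form a diatomic chain with masses $\rho$ and $2$. Its springs have unit stiffness, except for the two in the breather cell, whose stiffness is $1+3Z^2$. In mass-weighted coordinates,

$$
\ddot X+(\mathbf K+3Z^2\Theta)X=0,\qquad \Theta=\lambda_1\xi_1\xi_1^\top+\lambda_2\xi_2\xi_2^\top,\qquad \lambda_1=b,\quad\lambda_2=1+b .\tag{3}
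$$

Here $0\le\Theta\le\mathbf K\le\omega_+^2$. The unit vectors $\xi_1\propto(-1,0,1)$ and $\xi_2\propto(\sqrt b,-\sqrt2,\sqrt b)$ are supported on $(x_0,y_0,x_1)$. In a finite chain the rigid translation decouples and is discarded.

Splitting off the span of $\xi_1,\xi_2$ gives

$$
\mathbf K=\begin{pmatrix}A&C^\top\\C&B\end{pmatrix},\qquad A=\mathrm{diag}(h_1,h_2),\qquad h_1=2b,\quad h_2=2\lambda_2-2+\lambda_2^{-1}.\tag{4}
$$

The rest of the chain acts on the cell through $\Sigma(s)=C^\top(s-B)^{-1}C$. Put $\Sigma(0)=\lim_{s\uparrow0}\Sigma(s)$. Taking Schur complements in $\Theta\le\mathbf K\le\omega_+^2$ yields bounds that hold for every chain:

$$
\Theta\le A+\Sigma(0)\le A,\qquad 0\le\Sigma(s)\le\min\Big\{\omega_+^2-A,\ \frac{\omega_+^4}{s-\omega_+^2}\Big\}\quad(s>\omega_+^2),\tag{5}
$$

where the minimum means that both upper bounds hold.

In a symmetric chain, (3) splits into two *sectors*, each containing one $\xi_i$. The same notation is used for a sector, with $\Theta=\lambda$ and $A=h$ scalar. The number of cell coordinates is denoted by $c$, so $c=1$ for a sector and $c=2$ for a whole chain.

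### 3.2. Floquet-theory criteria

Consider solutions equal to $e^{i\nu t}$ times a $\tau$-periodic function. On periodic functions, $D_\nu=-i\,d/dt+\nu$ has the eigenvalues $\omega_j=\nu+j\varpi$. Eliminating the rest of the chain leaves the operator

$$
H(\nu)=D_\nu^2-3Z^2\Theta-A-\Sigma(D_\nu^2).\tag{6}
$$

The monodromy operator is a compact perturbation of that of the chain at rest, so its spectrum off the unit circle consists of eigenvalues. By time reversal, the CB is therefore unstable exactly when the Fredholm determinant

$$
\Delta(\nu)=\det\big(H(\nu)D_\nu^{-2}\big)
$$

has a zero with $\operatorname{Im}\nu>0$. In that half-plane $\Delta$ is analytic and $\varpi$-periodic. It satisfies $\Delta(-\bar\nu)=\overline{\Delta(\nu)}$ and tends to $1$ as $\operatorname{Im}\nu\to\infty$.

Where $H(\nu)$ is self-adjoint and invertible, let $I(\nu)$ be its index, that is, its number of negative eigenvalues.

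**Criterion A.** *If $I(\Omega)$ is odd, or if $I(0)-c$ is odd, there is a real multiplier off the unit circle.*

Indeed, $\Delta$ is real on the lines $\operatorname{Re}\nu=\Omega$ and $\operatorname{Re}\nu=0$. At the foot of the first line its sign is $(-1)^{I(\Omega)}$. Near the foot of the second it is $(-1)^{I(0)-c}$, because $D_{iy}^{-2}=-y^{-2}$ on the zeroth harmonic. A negative sign forces a zero.

For a finite chain, let $P$ be the size of $B$, and let $\mathcal N(\nu)$ be the index of $D_\nu^2-\mathbf K-3Z^2\Theta$. For $0\le\nu\le\Omega$, only the zeroth harmonic can lie in the passband. Additivity of the index under Schur complementation gives

$$
\mathcal N(\nu)=\#\{\text{eigenvalues of }B\text{ above }\nu^2\}+I(\nu).\tag{7}
$$

Each unit change of $\mathcal N$ requires a multiplier $e^{i\nu\tau}$ on the upper unit semicircle. There are $2(P+c)$ multipliers, in conjugate pairs. This proves the following.

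**Criterion B.** *A finite chain is stable if the absolute changes of $\mathcal N$ over some partition of $[0,\Omega]$ add up to $P+c$. In particular, a sector is stable if*

$$
I(0)-I(\Omega)=1,\qquad\text{or}\qquad I(0)=I(\nu_1)=I(\Omega)-1\ \text{ for some }\nu_1\in(\omega_+,\Omega).\tag{8}
$$

If all symmetric finite chains are stable, so is the infinite chain. Their functions $\Sigma$, and hence $\Delta$, converge locally uniformly to those of the infinite chain. By Hurwitz's theorem, a zero of the limit would give a zero for a long finite chain.

## 4. The large-amplitude regime

### 4.1. The homogeneous limit

Let $\ddot z+z^{d-1}=0$, with $d$ even and $z(0)=1$, $\dot z(0)=0$. By [5], the equation $\ddot y+\Lambda z^{d-2}y=0$ has, over one period of its coefficient, a monodromy matrix with half-trace

$$
\frac{1}{\sin(\pi/d)}\,\cos\Big(\frac{\pi}{2d}\sqrt{(d-2)^2+8d\Lambda}\Big).\tag{9}
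$$

For $d=4$, this crosses $\pm1$ transversally at the triangular numbers $\Lambda=T_\ell=\ell(\ell+1)/2$. The solution at $T_\ell$ is periodic for $\ell\equiv0,3 \pmod 4$ and antiperiodic otherwise.

Define the Lamé operator $\mathcal L_\Lambda(\nu)=D_\nu^2-\Lambda Z^2$. As $a\to\infty$, in the time $at$, the operator $a^{-2}\mathcal L_\Lambda$ tends to the one just described. As $\Lambda$ passes $T_\ell$, the periodic or the antiperiodic index of the limit rises by one. The indices at $\nu=0$ and $\nu=\Omega$ are therefore as follows.

| Range of $\Lambda$ | Indices |
|---|---|
| zone $n$: $(T_{2n-2},T_{2n-1})$, $n$ odd | $(n,\ n-1)$ |
| zone $n$: $(T_{2n-2},T_{2n-1})$, $n$ even | $(n-1,\ n)$ |
| gap $n$: $(T_{2n-1},T_{2n})$ | $(n,\ n)$ |

### 4.2. Stability windows

**Result 1.** *For each $\rho>0$ there is an $\alpha_0$ such that, for $\alpha>\alpha_0$, the CB of the infinite chain is stable if and only if*

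$$
\rho\in\mathcal S=[3,\infty)\ \cup\ \Big[\frac14,\frac3{10}\Big]\ \cup\ \bigcup_{k\ge3}\Big(\frac{3}{(2k-1)(k+2)},\ \frac{3}{k(2k+1)}\Big].\tag{10}
$$

*For $\rho\ne1$, the same holds for all symmetric finite chains, with one $\alpha_0$ for all lengths, and instability occurs through a real multiplier.*

Fix $\nu_1=\omega_++1$. At $\nu=0,\nu_1,\Omega$, the operator $H$ of a sector differs from $\mathcal L_{3\lambda}$ by an operator bounded uniformly in $a$ and in the length, by (5).

If $3\lambda$ is not triangular, the eigenvalues of $\mathcal L_{3\lambda}$ at these points stay at a distance of order $a^2$ from zero. Thus $H$ has the tabulated indices. Also $I(\nu_1)=I(0)$, because $\nu_1/\Omega\to0$. In a zone, (8) holds and the sector is stable. In a gap, Criterion A applies.

The two sectors have $\Lambda_1=3b$ and $\Lambda_2=3b+3$. Gap $n$ has width $2n$, so only the first gap fits between them. Both avoid the gaps exactly when

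$$
3b\in(0,1]\qquad\text{or}\qquad 3b\in[T_{2k},\,T_{2k+1}-3],\quad k\ge1.\tag{11}
$$

The interiors of these intervals give the interior of $\mathcal S$. For $k=1$ the interval is the single point $M=m$, which is settled by Result 4 below. It remains to decide the other endpoints.

### 4.3. Edges of the windows

If $3\lambda=T_\ell$, exactly one periodic or antiperiodic eigenvalue of $\mathcal L_{3\lambda}$ stays bounded as $a\to\infty$. Appendix A shows that its limit $\varepsilon_\ell$ satisfies

$$
\varepsilon_1=1,\qquad \varepsilon_5=\tfrac{95}{11},\qquad \varepsilon_\ell<\tfrac13T_\ell\ \ (\ell=4,6,\dots),\qquad \varepsilon_\ell<\tfrac23T_\ell-2\ \ (\ell=7,9,\dots).\tag{12}
$$

If the corresponding eigenvalue of $H$ is negative, the indices are those just above $T_\ell$. If it is positive, they are those just below.

By (5), $\Sigma=O(a^{-2})$ on every harmonic above the passband. In the antiperiodic cases the eigenvalue therefore tends to $\varepsilon_\ell-h$. The same is true for $\ell\equiv3\pmod4$, where the eigenfunction is odd in $t$ and does not feel $\Sigma(0)$. For $\ell\equiv0\pmod 4$, (5) bounds the eigenvalue above by $\varepsilon_\ell-\lambda+o(1)$. This gives the following table.

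| $\rho$ | Sector | Comparison | Side |
|---|---|---|---|
| $3$ | 1 | $h_1=2/3<\varepsilon_1$ | zone |
| $3/T_\ell$, $\ell=4,6,\dots$ | 1 | $h_1>\lambda_1>\varepsilon_\ell$ | zone |
| $1/4$ | 2 | $h_2=41/5<\varepsilon_5$ | zone |
| $3/(T_\ell-3)$, $\ell=7,9,\dots$ | 2 | $h_2>\varepsilon_\ell$ | gap |

In each row the other sector lies strictly inside a zone. This proves Result 1 for $\rho\neq1$.

For $\rho\in\mathcal S$ with $\rho<1$, both $\Lambda_i$ belong to the same zone. The count with $c=2$ then proves stability for asymmetric finite chains as well, including the chain of [1]. The stripe seen there near $0.275$ is the window $[1/4,3/10]$. The next windows are $(3/25,1/7]$ and $(1/14,1/12]$.

## 5. The equal-mass stripe

At $M=m$ one has $\Lambda_1=3$ and $\Lambda_2=6$, the two ends of the same zone. Any change of the mass ratio pushes one of them into a gap, which explains why the stripe is isolated. To resolve it, put

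$$
\rho=1+\frac\gamma\alpha,\qquad \sigma=\langle z^2\rangle=\frac{8\pi^2}{\Gamma(1/4)^4}\approx0.4569,
$$

where $\langle\cdot\rangle$ is the time average and $d=4$.

Let $\tilde H(\nu)$ be $H(\nu)$ with $\Sigma$ omitted on the zeroth harmonic. In Appendix B, its bounded eigenvalues are found to have the limits

$$
e_1=\frac{9\sigma\gamma}{10}-1\quad(\text{sector 1},\ \nu=\Omega),\qquad e_2(\nu)=\frac{5}{3\sigma^2}(\nu_*^2-\nu^2)\quad(\text{sector 2},\ \nu\text{ fixed}),\tag{13}
$$

where

$$
\nu_*^2=\frac{9\sigma^2}{10}+\frac{3\sigma\gamma}{14}.
$$

The eigenfunction belonging to $e_2$ has a mean of order $1/a$. A bounded term $\Sigma(\nu^2)$ on the zeroth harmonic therefore does not change these limits. The quantities $e_2(0)$ and $e_1$ change sign at

$$
\gamma_-=-\frac{21\sigma}{5}\approx-1.92,\qquad \gamma_+=\frac{10}{9\sigma}\approx2.43 .
$$

### 5.1. Finite chains

**Result 2.** *Fix a finite chain, symmetric or not, and fix $\gamma$. For large $\alpha$, the CB is unstable if $\gamma\notin[\gamma_-,\gamma_+]$. It is stable if $\gamma\in(\gamma_-,\gamma_+)$, apart from at most finitely many values of $\gamma$. The value $\gamma=0$ is never exceptional.*

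Take $c=2$. By (13), $I(0)=3$ for $\gamma<\gamma_-$ and $I(\Omega)=3$ for $\gamma>\gamma_+$. Criterion A applies in both cases, also to the infinite chain.

For $\gamma_-<\gamma<\gamma_+$, the index $I$ equals $2$ below $\nu_*$, $3$ at fixed frequencies above $\nu_*$, and $4$ at $\Omega$. Suppose that $\nu_*^2$ is not an eigenvalue of $B$ at $\rho=1$, and let $P'$ eigenvalues lie above it. Evaluate (7) at $0$, just below $\nu_*$, just above $\nu_*$, at $\nu_1$, and at $\Omega$. The values are

$$
P+2,\qquad P'+2,\qquad P'+3,\qquad 3,\qquad 4 .
$$

The absolute changes add up to $P+2$, so Criterion B gives stability.

Finally, the eigenvalues of $B$ at $\rho=1$ are algebraic numbers. At $\gamma=0$, the number $\nu_*^2=9\sigma^2/10$ is transcendental, because $\pi$ and $\Gamma(1/4)$ are algebraically independent [11]. Hence $\gamma=0$ is not exceptional.

The stripe thus has width $\approx4.35/\alpha$. This is about $0.01$ at $\alpha=400$, the largest amplitude used in [1].

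### 5.2. The infinite chain – growth rate

Throughout the stripe one has $0<\nu_*^2<0.43$. This frequency lies in the acoustic band, which at $M=m$ is $0\le\nu^2\le1$. In the infinite chain the resonance cannot be avoided.

Let $g(s)$ be the end compliance, at squared frequency $s$, of the half-chain starting at $x_1$. It satisfies

$$
1/g=-\rho s+1/(1+g'),\qquad 1/g'=-2s+1/(1+g),
$$

where $g'$ is the compliance of the half-chain starting one mass later. Computing $\xi_2^\top(s-\mathbf K+\Theta)^{-1}\xi_2$ directly and by Schur complementation gives, in sector 2,

$$
\Sigma(s)=s-h_2+\lambda_2-\frac{\lambda_2}{1/s-g(s)}.\tag{14}
$$

At $\rho=1$, the compliance obeys $s(3-2s)g^2+2s(1-s)g+2(1-s)=0$. Hence $\Sigma$ is continuous up to the real axis outside $1<s<2$, with $\Sigma(0)=-1/2$. It is non-real on the bands $0<s<1$ and $2<s<3$. On the first band it continues analytically from above, and

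$$
\operatorname{Im}\Sigma(s+i0)=-\frac{2sR(s)}{3+2s-4s^2},\qquad R(s)=\sqrt{s(1-s)(2-s)(3-s)} .\tag{15}
$$

**Result 3.** *For fixed $\gamma\in(\gamma_-,\gamma_+]$ and large $\alpha$, the infinite chain has a Neimark–Sacker instability, with $\operatorname{Re}\nu\to\nu_*$ and*

$$
\alpha\operatorname{Im}\nu\ \longrightarrow\ \frac{(1+3\sigma^2)^2}{6\sigma}\,\frac{\nu_*^3R(\nu_*^2)}{3+2\nu_*^2-4\nu_*^4}.\tag{16}
$$

*At $M=m$, this gives $\operatorname{Re}\nu\approx0.4335$ and a growth rate $\approx0.0214/\alpha$.*

In sector 2, $H$ is a rank-one perturbation of $\tilde H$. Where $\tilde H$ is invertible, $H$ is singular exactly when

$$
\Sigma(\nu^2)\,\chi=1,\qquad \chi=\langle1,\tilde H^{-1}1\rangle.\tag{17}
$$

In a fixed complex disc around $\nu_*$, write $\chi=\Pi/e+O(a^{-2})$. Here $e(\nu)$ is the bounded eigenvalue of $\tilde H$, and $\Pi(\nu)$ is the corresponding spectral weight of the constant function. Both are analytic, and real on the real axis. Appendix B gives

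$$
a^2\Pi\ \longrightarrow\ \frac{5(1+3\sigma^2)^2}{36\sigma^3}\,\nu^2.\tag{18}
$$

Equation (17) becomes $e\,(1+O(a^{-2}))=\Sigma\Pi$. By (13), $e$ has a simple real zero $\nu_a\to\nu_*$. By Rouché's theorem, there is a root at

$$
\nu=\nu_a+\frac{\Sigma\,\Pi}{e'}\,(1+o(1)).
$$

Both $e'$ and $\operatorname{Im}\Sigma$ are negative, so the root lies in the upper half-plane and is a true zero of $\Delta$. Substituting (13), (15) and (18) gives (16).

### 5.3. The infinite chain – finite amplitudes

At $M=m$, the condition $\Omega>\omega_+=\sqrt3$ reads $\alpha>\alpha_c\approx5.49$ [1]. The instability holds in this entire range.

**Result 4.** *For $M=m$, the CB of the infinite chain is unstable for every $\alpha>\alpha_c$.*

Work in sector 2, and replace $\Sigma$ by $\theta\Sigma$, with $0\le\theta\le1$. The plan is to create a zero of $\Delta$ at small $\theta$ and to show that it cannot return to the real axis.

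Here $h=5/2$ and $\|C\|^2=1/2$. Thus $\Sigma(s)=\int d\mu(x)/(s-x)$, where $\mu$ is a positive measure of mass $1/2$ on $[0,3]$. For $0\le\nu\le\Omega$, (5) gives

$$
\tilde H=\mathcal L_6(\nu)-\tfrac52-S,\qquad 0\le S\le\tfrac12,\qquad S1=0,\tag{19}
$$

with $S$ diagonal in the Fourier basis. Appendix C proves two facts, for all $\theta$ and all $\Omega>\sqrt3$, with $s=\nu^2$.

**(i)** For $s\le2$, the quadratic form of $\tilde H$ is positive on functions orthogonal to $1$ and $Z^2$.

**(ii)** For $1\le s\le2$, $\tilde H$ is invertible with index 2, and $d\chi/ds<2$.

Let $E_1(\nu)\le E_2(\nu)\le\dots$ be the eigenvalues of $\mathcal L_6(\nu)$. By the standard theory of Hill's equation [12], $E_2'<0$ on $(0,\Omega)$ and $E_3(\nu)\ge E_2(0)$. Clearly $E_1(0)<0$.

The Lamé polynomial $Z\dot Z$ has the eigenvalue $4$, which is simple for all $a$ (Appendix A). It is the second eigenvalue as $a\to\infty$, so $E_2(0)=4$ for all $a$. Fact (ii) with $\theta=0$ gives $E_2(1)<5/2$.

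*Small $\theta$.* There is a $\nu_0\in(0,1)$ with $E_2(\nu_0)=5/2$. Its normalized eigenfunction $r$ has a non-zero mean $r_0$. Otherwise, averaging the equation would give $\langle Z^2,r\rangle=0$, contrary to (i). For small $\theta>0$, first-order perturbation theory moves this root to

$$
\operatorname{Im}\nu=\theta\,|r_0|^2\,\frac{\operatorname{Im}\Sigma(\nu_0^2+i0)}{E_2'(\nu_0)}+O(\theta^2)>0 .
$$

*No return.* Suppose that zeros in the upper half-plane approach a real $\nu$ as $\theta$ approaches a value in $(0,1]$. By symmetry, their real parts may be taken in $[0,\Omega]$. There are four cases.

1. If $s=0$, then $\mathcal L_6-3\le H\le\mathcal L_6-2$. Since $E_1(0)<2$ and $E_2(0)>3$, $H$ is invertible.

2. If $s\ge3$, then $\mathcal L_6-3\le H\le\mathcal L_6-\frac52$. Since $E_2<\frac52$ and $E_3\ge4$, $H$ is invertible.

3. If $s$ is inside a band, then $\operatorname{Im}\Sigma\ne0$. A null vector $r$ of $H$ must have $r_0=0$, and so $\tilde Hr=0$. For $2<s<3$, this is excluded by (19) and the argument of case 2. For $0<s<1$, averaging gives $\langle Z^2,r\rangle=0$, which is excluded by (i).

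4. If $1\le s\le2$, the approaching zeros satisfy $\chi=1/(\theta\Sigma)$ at points $s'$ with $\operatorname{Im}s'>0$. By the Cauchy–Schwarz inequality,
$$
\frac{\operatorname{Im}\chi(s')}{\operatorname{Im}s'}=\frac{1}{\theta\,|\Sigma(s')|^2}\int\frac{d\mu(x)}{|s'-x|^2}\ge2 .
$$
In the limit $d\chi/ds\ge2$, contrary to (ii).

Zeros cannot escape to infinity, because $\Delta\to1$ uniformly. Their number per period is therefore constant for $0<\theta\le1$, and it is positive at $\theta=1$. This proves Result 4 and completes Result 1.

## 6. Towards the vibro-impact limit

Impacts are approached by taking $F(r)=r/2+pr^{d-1}$ with a large even $d$. The CB then solves $\ddot Z+Z+Z^{d-1}=0$, and $3Z^2$ in (3) is replaced by $(d-1)Z^{d-2}$.

**Result 5.** *For every even $d\ge6$, the equal-mass CB is unstable at large amplitude, in all finite chains and in the infinite chain.*

In the time $a^{(d-2)/2}t$, the matrix $\mathbf K$ acquires the factor $a^{2-d}$. The monodromy operator therefore converges in norm, uniformly in the length, to that of the isolated cell. For $\lambda_2=2$, formula (9) gives the half-trace

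$$
\frac{1}{\sin(\pi/d)}\cos\Big(\frac{\pi}{2d}\sqrt{17d^2-20d+4}\Big).
$$

For $d>4$ the square root lies strictly between $3d+2$ and $5d-2$, so the half-trace exceeds $1$. The resulting isolated multiplier outside the unit circle persists at large finite amplitude.

The half-trace equals $1$ at $d=4$ and grows like $0.31\,d$. Stiffening the potential thus removes the stripe and makes the instability arbitrarily strong. The calculation for ideal impacts in [1] concerns a different, non-smooth system and is not contradicted.

## 7. Conclusions

The large-amplitude stability of the CB has been determined for every mass ratio. The stable set (10) contains the finite stripe observed in [1], infinitely many further windows, and the whole range $M/m\ge3$. For this set, the required amplitude does not depend on the length of a symmetric chain.

At $M=m$, the limits of large amplitude and large length do not commute. Each finite chain is eventually stable, in agreement with the computations of [1]. The infinite chain is unstable at every amplitude for which the CB frequency exceeds the passband. The stripe arises because $3$ and $6$ are consecutive triangular numbers, a coincidence specific to the quartic potential.

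The analysis concerns linear stability only. The thresholds in Results 1–3 and 5 have not been made explicit, and CBs with frequencies below the top of the passband have not been treated.

## Appendix A. Details of the band-edge calculation

For integer $\ell\ge1$, the operator $-d^2/dx^2+\ell(\ell+1)\hat m\,\mathrm{sn}^2x$ has exactly $2\ell+1$ simple periodic or antiperiodic eigenvalues, those of the Lamé polynomials [13]. They are the eigenvalues of $J_1^2+\hat mJ_2^2$, where $J_i$ are the angular-momentum matrices of spin $\ell$ [14]. By (2), the simple eigenvalues of $\mathcal L_{T_\ell}$ are those of

$$
J_1^2+\tfrac12a^2(J_1^2-J_3^2).
$$

In the basis $J_2=n$, the matrix $J_1^2-J_3^2$ couples only $n$ to $n\pm2$. The squared coupling of $n$ to $n+2$ is proportional to

$$
w(n)=(\ell-n)(\ell-n-1)(\ell+n+1)(\ell+n+2).
$$

Its kernel is one-dimensional. The null vector is supported on $n=-L,-L+4,\dots,L$, where $L$ is the largest even integer not exceeding $\ell$. Its squared components $p_n$, normalized to unit sum, obey $p_{n+4}/p_n=w(n)/w(n+2)$.

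In this vector $J_1^2$ and $J_3^2$ have equal expectations. The bounded eigenvalue therefore tends to

$$
\varepsilon_\ell=T_\ell-\tfrac12\sum n^2p_n .
$$

This gives $\varepsilon_1=1$. For $\ell=5$, one has $p_{\pm4}/p_0=35/18$, and so $\varepsilon_5=95/11$.

For the bounds, put $f_n=(\ell+1)^2-n^2$ and $U(x)=1+2/((x-2)(x+1))$. Then

$$
\frac{f_{n+4}\,p_{n+4}}{f_n\,p_n}=\frac{U(\ell-n)}{U(\ell+n+4)}\ge1\qquad(n\ge-2).
$$

Both $f_np_n$ and $1/f_n$ are thus non-decreasing in $|n|$. By Chebyshev's sum inequality, $\sum f_np_n$ is at most the harmonic mean of the $f_n$. Hence

$$
\varepsilon_\ell\le\frac{\ell+1}{2}\Big(\frac{L+2}{2Y}-1\Big),\qquad Y=\sum_n\frac1{\ell+1-n}.
$$

For even $\ell$, $Y=1+\frac15+\dots+\frac1{2\ell+1}$. The bound in (12) follows if $Y>3(\ell+2)/(2\ell+6)$. This holds for $\ell=4,6,8,10$, where $Y$ exceeds $1.31,\ 1.38,\ 1.44,\ 1.49$. For larger $\ell$ one has $Y>3/2$.

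For odd $\ell\ge7$, $Y\ge\frac12+\frac16+\frac1{10}+\frac1{14}>\frac56$. Therefore

$$
\varepsilon_\ell\le\frac{(\ell+1)(3\ell-2)}{10}=\frac23T_\ell-\frac{(\ell+1)(\ell+6)}{30}<\frac23T_\ell-2 .
$$

Finally, $d^2/dt^2+\Lambda z^2$ maps $\dot zz^j$ to $\dot z\,[\frac12j(j-1)z^{j-2}+(\Lambda-T_{j+2})z^{j+2}]$. For $\ell\equiv3\pmod4$, the solution at $\Lambda=T_\ell$ is therefore $z\dot z$ times a polynomial in $z^4$. It is odd in $t$, as used in Section 4.3.

## Appendix B. Details of the perturbation calculation

From $\dot z^2=(1-z^4)/2$ one obtains $\langle z^{j+4}\rangle=\frac{j+1}{j+3}\langle z^j\rangle$ for even $j$. Hence

$$
\langle\dot z^2\rangle=\tfrac13,\qquad \langle z^2\dot z^2\rangle=\tfrac\sigma5,\qquad \langle z^4\dot z^2\rangle=\tfrac1{21}.
$$

For every $a$, $\dot Z$ is an eigenfunction of $-d^2/dt^2-3Z^2$ with eigenvalue $1$. Likewise, $Z\dot Z$ is an eigenfunction of $-d^2/dt^2-6Z^2$ with eigenvalue $4$. The other eigenvalues with the same boundary conditions are at a distance of order $a^2$.

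The detuning adds $\frac32\gamma z^2+o(1)$ to $\tilde H$, while $h_1\to2$ and $h_2\to\frac52$. First-order perturbation theory gives

$$
e_1=-1+\frac{3\gamma}2\cdot\frac{3\sigma}5,\qquad e_2(0)=\frac32+\frac{3\gamma}2\cdot\frac5{21\sigma}.
$$

The term $2\nu D_0$ is of order $a$ and contributes at second order. Higher orders vanish in the limit. Let $\phi=z\dot z$ and $\mathcal M=-d^2/dt^2-6z^2$, and let $\eta$ be the even periodic solution of $\mathcal M\eta=2\dot\phi$. Then

$$
e_2(\nu)=e_2(0)+\nu^2\Big(1-\frac{2\langle\dot\phi\,\eta\rangle}{\langle\phi^2\rangle}\Big),\qquad a^2\Pi\to\frac{\nu^2\langle\eta\rangle^2}{\langle\phi^2\rangle}.
$$

Direct differentiation gives

$$
\mathcal M\Big(\phi\int_0^tz^2\Big)=4z^6-2z^2,\qquad \mathcal Mz^4=4z^6-6z^2,\qquad \mathcal M1=-6z^2 .
$$

Since $\mathcal M(t\phi)=-2\dot\phi$, it follows that

$$
\sigma\eta=\phi\int_0^t(z^2-\sigma)+\frac23-z^4 .
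$$

Integration by parts yields

$$
\sigma\langle\eta\rangle=\frac{1+3\sigma^2}{6},\qquad \sigma\langle\dot\phi\,\eta\rangle=\frac16+\frac{\sigma^2}{10}.
$$

These values give (13) and (18).

## Appendix C. Details of the finite-amplitude estimates

Here $M=m$, $\varpi^2>12$ and $s=\nu^2\le2$. Norms are normalized by $\|1\|=1$. The subscripts $e$ and $o$ denote even and odd parts in $t$.

### C.1. Bounds on the breather

Write $Z^2=c_0+f$, with $f=2\sum_{j\ge1}c_j\cos j\varpi t$. By [15, Eq. 22.11.13],

$$
c_j=\frac{2\varpi^2jq^j}{1-q^{2j}},
$$

where the nome satisfies $q<e^{-\pi}$. The $c_j$ are positive and decreasing, with $c_j/c_1\le jq^{j-1}$. Therefore

$$
\sum_{j\ge2}\frac{c_j^2}{c_1^2}<0.008,\qquad \sum_{j\ge2}\Big(j-\frac1j\Big)^2\frac{c_j^2}{c_1^2}<0.018.\tag{C.1}
$$

Since $Z(\tau/2)=0$, one has $c_0\ge2(c_1-c_2)>1.82c_1$. Hence $\|f\|^2<0.61c_0^2$. Wirtinger's inequality and (2) give

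$$
3c_0<\Omega^2c_0\le\langle\dot Z^2\rangle=c_0+\langle Z^4\rangle<c_0+1.61c_0^2 .
$$

Put $W=4+6c_0$. Together with $K(\hat m)<1.855$, these bounds yield

$$
W>11,\qquad 36\|f\|^2<0.61(W-4)^2,\qquad 6a^2+6<2.1\varpi^2.\tag{C.2}
$$

Define $Q_h(r)=\|D_0r\|^2-6\langle r,Z^2r\rangle+(s-h)\|r\|^2$. The quadratic form of $\tilde H$ is

$$
\mathcal Q(r)=Q_{5/2}(r)+4\nu\operatorname{Re}\langle r_o,D_0r_e\rangle-\langle r,Sr\rangle .
$$

The function $\hat\phi=D_0f/\|D_0f\|$ is proportional to $Z\dot Z$. It is the lowest odd eigenfunction of $\mathcal L_6(0)$, because it does not vanish in $(0,\tau/2)$.

### C.2. Proof of (i)

Let $r\perp1,f$. By (C.1), the first harmonic carries at most a fraction $0.008$ of $\|r_e\|^2$. Thus $\|D_0r_e\|^2\ge3.97\varpi^2\|r_e\|^2$, and (C.2) gives

$$
Q_3(r_e)\ge0.47\|D_0r_e\|^2 .
$$

Write $r_o=x\hat\phi+r'$, with $r'\perp\hat\phi$. The second odd eigenvalue of $\mathcal L_6(0)$ is at least $4\varpi^2-6a^2$, so

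$$
Q_3(r_o)\ge(1+s)|x|^2+25.8\|r'\|^2 .
$$

The function $D_0r_e$ is orthogonal to $D_0^{-1}f$. By (C.1), $\hat\phi$ lies within $\sqrt{0.018}$ of a multiple of $D_0^{-1}f$. Hence

$$
|\langle r_o,D_0r_e\rangle|^2\le\Big(\frac{0.018}{1+s}+\frac1{25.8}\Big)\,Q_3(r_o)\,\|D_0r_e\|^2 .
$$

Using $S\le\frac12$ and minimizing over $\|D_0r_e\|$ gives

$$
\mathcal Q(r)\ge\Big[1-\frac{4s}{0.47}\Big(\frac{0.018}{1+s}+\frac1{25.8}\Big)\Big]Q_3(r_o)\ge0.23\,Q_3(r_o).\tag{C.3}
$$

If $r_o=0$, then $\mathcal Q(r)\ge Q_3(r_e)$. This proves (i).

### C.3. Proof of (ii)

Let $1\le s\le2$ and $\kappa=s+\frac32$. Since $\tilde H$ is a real symmetric matrix in the Fourier basis, all Fourier coefficients may be taken real.

Put $\hat f=f/\|f\|$ and $\beta=\|D_0\hat f\|$. Equation (2) implies $\ddot f=-Wf-3(f^2-\langle f^2\rangle)$. Moreover, $\langle f^3\rangle\ge0$, because the $c_j$ are positive. It follows that $\beta^2\ge W$ and $Q_{5/2}(\hat f)\le\kappa$.

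Define

$$
\zeta=\hat f-\frac{2\nu\beta}{\kappa}\hat\phi,\qquad G=\frac{4s\beta^2}{\kappa}-\kappa\ \ge\ 1.6W-3.5\ >\ 14 .
$$

By (C.2), $36\|f\|^2<0.39\,G(W-\kappa)$. Since $S\ge0$,

$$
\begin{aligned}
-\mathcal Q(x_0+x_1\zeta)&\ge(W-\kappa)x_0^2+Gx_1^2-12\|f\|\,|x_0x_1|\\
&\ge0.61\max\{(W-\kappa)x_0^2,\ Gx_1^2\}.
\end{aligned}\tag{C.4}
$$

Thus $\mathcal Q$ is negative on the span of $1$ and $\zeta$, and positive on the complementary space of (i). Hence $\tilde H$ is invertible with index 2.

Decompose $\psi=\tilde H^{-1}1$ accordingly, as $\psi_-+\psi_+$ with $\psi_-=x_0+x_1\zeta$. Then

$$
E:=\mathcal Q(\psi_+)-\mathcal Q(\psi_-)=\langle\psi_+-\psi_-,1\rangle=-x_0 .
$$

By (C.4), $E\ge4.5x_0^2$. Therefore $E\le2/9$.

On the odd part of $\psi_-$, the form $Q_{5/2}$ equals $(G+\kappa)x_1^2$, which is at most $2.05\,|\mathcal Q(\psi_-)|$. On odd functions $Q_{5/2}\le1.25\,Q_3$. By (C.3), its value on the odd part of $\psi_+$ is at most $5.45\,\mathcal Q(\psi_+)$. The triangle and Cauchy–Schwarz inequalities give

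$$
Q_{5/2}(\psi_o)\le7.5E\le\tfrac53.\tag{C.5}
$$

Next, $\langle\psi_o,\tilde H\psi\rangle=\langle\psi_o,1\rangle=0$. Together with $0\le S\le\frac12$, this yields

$$
-\nu\langle\psi,D_0\psi\rangle=Q_{5/2}(\psi_o)-\langle\psi_o,S\psi\rangle\le\tfrac53+\tfrac18\|\psi\|^2 .
$$

For $j\neq0$, one has $|\omega_j|\ge2\sqrt3-\sqrt2$. Hence

$$
|\omega_j\Sigma'(\omega_j^2)|\le\frac{|\omega_j|}{2(\omega_j^2-3)^2}<0.72 .
$$

Differentiating $\chi$ and using $s\ge1$ finally gives

$$
\frac{d\chi}{ds}=-\frac{\langle\psi,(\partial_\nu\tilde H)\psi\rangle}{2\nu}\le-\frac{\langle\psi,D_0\psi\rangle}{\nu}-0.28\|\psi\|^2\le\frac53<2 .
$$
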